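\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\NM}{\mathcal{N\!M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\title{Small $nm$-stable Polish $G$-groups of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dobrowolski constructed a small Polish $G$-group of dimension one. It is not $nm$-stable, and he asked whether a small $nm$-stable Polish $G$-group can have positive dimension, or dimension greater than one. We answer both questions. For every $n\in\{0,1,2,\dots,\infty\}$ and every integer $r\ge1$ there is a totally disconnected small Polish $G$-group of dimension exactly $n$ and $\NM$-rank exactly $r$. For every such $r$ there is also an example homeomorphic to Hilbert space.
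\end{abstract}

\section{Introduction}

We use the terminology of Krupi\'nski \cite{Kr}. A \emph{Polish $G$-group} is a pair $(H,G)$ of Polish groups together with a faithful continuous action of $G$ on $H$ by automorphisms. It is \emph{small} if $G$ has only countably many orbits on $H^m$ for each $m$. It is \emph{$nm$-stable} if its $\NM$-rank, recalled in Section~\ref{sec:rank}, is an ordinal. Its dimension is the covering dimension $\dim H$. We call a space \emph{totally disconnected} if its clopen sets separate points.

\subsection*{Previous results}

Small compact $G$-groups are profinite, and hence zero-dimensional \cite{Kr}. The $nm$-stable ones are nilpotent-by-finite, by a theorem of Krupi\'nski and Wagner \cite{KW}. Krupi\'nski \cite{Kr} asked for a small Polish $G$-group that is not zero-dimensional.

Dobrowolski \cite{Do} found one. His group is homeomorphic to complete Erd\H{o}s space, so it has dimension one. He proved that his example is not $nm$-stable and observed that its finite powers are still one-dimensional. His paper ends with two questions.
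\begin{enumerate}
\item[(Q1)] Is there an $nm$-stable, non-zero-dimensional small Polish $G$-group?
\item[(Q2)] Is there an $nm$-stable, small Polish $G$-group of dimension greater than one?
\end{enumerate}
To my knowledge both have remained open. I also know of no earlier small Polish $G$-group, $nm$-stable or not, that has dimension greater than one or is nontrivial and connected.

\subsection*{New results}

Throughout, $K$ is an arbitrary finite or countably infinite field with the discrete topology.

\begin{main}\label{thm:A}
For every $n\in\{0,1,2,\dots,\infty\}$ and every integer $r\geq1$ there is a small, $nm$-stable Polish $G$-group $(H,G)$ with
\[
\dim H=n\qquad\text{and}\qquad\NM(H)=r .
\]
Moreover, $H$ can be taken to be a totally disconnected $K$-vector space that is topologically isomorphic to $H^{\N}$.
\end{main}

Thus $H$ may have any prescribed prime exponent, or be divisible and torsion-free. A small Polish $G$-group of rank $0$ is countable \cite{Kr}, so Theorem~\ref{thm:A} determines all possible pairs (dimension, finite rank).

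\begin{main}\label{thm:B}
For every integer $r\ge1$ there is a small Polish $G$-group $(H,G)$ of $\NM$-rank $r$ such that $H$ is a $K$-vector space homeomorphic to $\ell_2$. In particular, $H$ is contractible and locally connected.
\end{main}

A non-discrete locally connected example must be infinite-dimensional (Proposition~\ref{prop:lc}).

The actions in Theorem~\ref{thm:A} come from a general criterion. A \emph{norm} on a $K$-vector space $V$ is a function $\|\cdot\|\colon V\to[0,\infty)$ that vanishes exactly at $0$ and satisfies
\[
\|x+y\|\le\|x\|+\|y\|,\qquad \|\lambda x\|=\|x\|\quad(\lambda\in K\setminus\{0\}).
\]
We call $V$ a \emph{Polish normed $K$-space} if the metric $\|x-y\|$ is complete and separable. A \emph{functional} is a continuous linear map from $V$ to the discrete field $K$.

\begin{main}\label{thm:C}
Let $V$ be an uncountable Polish normed $K$-space whose functionals separate points. Then there is a Polish group $G$ acting faithfully, continuously and linearly on $V$, and transitively on linearly independent $m$-tuples for every $m$. The pair $(V,G)$ is a small Polish $G$-group of $\NM$-rank $1$.
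\end{main}

For example, the group of \cite{Do} consists of the $z\in\mathbb F_2^{\N\times\N}$ for which the norm $\sum_{z(i,j)=1}2\cdot3^{-j-1}$ is finite. Its coordinates are functionals. So that same group has $\NM$-rank $1$ under a different acting group, which already answers (Q1).

\subsection*{Method and sources}

Given Theorem~\ref{thm:C}, the main task is to construct Polish normed $K$-spaces of each dimension whose functionals separate points. Totally disconnected separable metrizable groups of each finite dimension were constructed by van Mill \cite{vM}, but we also need completeness and separating functionals. We use spaces of arrays that have an $n$-fold iterated limit.

For the upper bound on the dimension, we show that each limit adds only one real parameter to the topology. This is the idea of a topological Kadec norm, as in Abry and Dijkstra \cite{AD}. For the lower bound we use the classical diagonal construction of totally disconnected spaces of large dimension, which goes back to Mazurkiewicz and Knaster; see \cite{RSW}. We show that if the points in that construction are chosen lexicographically, the resulting space embeds in our $n$th group. The ring used for Theorem~\ref{thm:B} is a $K$-valued analogue of the Feldman--Moore algebra of a measured equivalence relation \cite{FM}.

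\section{Linear transitivity and $\NM$-rank}\label{sec:rank}

Let $(H,G)$ be a Polish $G$-group, let $a$ be a finite tuple from $H$, and let $A,B\subseteq H$ be finite. Write $AB=A\cup B$, let $G_A$ be the pointwise stabilizer of $A$, and put $o(a/A)=G_Aa$. The tuple $a$ is \emph{$nm$-independent} from $B$ over $A$ if $\{g\in G_A:ga\in o(a/AB)\}$ is non-meager in $G_A$.

The $\NM$-rank takes ordinal values or the value $\infty$. It is defined by the rule that $\NM(a/A)\ge\alpha+1$ if and only if there is a finite $B\supseteq A$ such that $a$ is $nm$-dependent on $B$ over $A$ and $\NM(a/B)\ge\alpha$. Finally, $\NM(H)=\sup_{a\in H}\NM(a/\emptyset)$.

\begin{fact}[{\cite[Theorem 2.14]{Kr}}]\label{fact:nm}
Suppose $o(a/A)$ is non-meager in its relative topology. Then $a$ is $nm$-independent from $B$ over $A$ if and only if $o(a/AB)$ is non-meager in $o(a/A)$.
\end{fact}

\begin{definition}
A Polish $G$-group $(V,G)$ is \emph{linearly transitive} if $V$ is an uncountable Polish normed $K$-space, $G$ acts linearly, and $G$ is transitive on linearly independent $m$-tuples for every $m$.
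\end{definition}

Let $\rk(a/A)$ be the linear dimension of $\spn(aA)/\spn(A)$.

\begin{proposition}\label{prop:rank}
If $(V,G)$ is linearly transitive, then it is small and $\NM(a/A)=\rk(a/A)$ for all finite $a$ and $A$. For each integer $r\ge1$, the diagonal action makes $(V^r,G)$ a small Polish $G$-group of $\NM$-rank $r$.
\end{proposition}

\begin{proof}
Two $m$-tuples lie in the same orbit exactly when they satisfy the same linear relations, as one sees by moving a maximal independent subtuple. Since $K^m$ has countably many subspaces, $(V,G)$ is small.

Let $\Omega_d(A)\subseteq V^d$ be the set of tuples that are linearly independent over $\spn(A)$. Its complement is the union of the countably many closed sets
\[
\Bigl\{x:\sum_i\lambda_ix_i=c\Bigr\},\qquad \lambda\in K^d\setminus\{0\},\quad c\in\spn(A).
\]
These have empty interior, because the uncountable Polish group $V$ has no isolated points. So $\Omega_d(A)$ is a dense $G_\delta$ in $V^d$. For $d=0$ it is a single point.

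Let $d=\rk(a/A)$, and reorder $a$ so that $(a_1,\dots,a_d)\in\Omega_d(A)$. The other entries of $a$ are linear combinations of these and of elements of $A$. By the description of orbits, the projection $p$ to the first $d$ coordinates is a homeomorphism of $o(a/A)$ onto $\Omega_d(A)$. In particular, Fact~\ref{fact:nm} applies.

If $\rk(a/AB)=d$, then $p[o(a/AB)]=\Omega_d(AB)$, which is comeager in $\Omega_d(A)$. If $\rk(a/AB)<d$, then $p[o(a/AB)]$ is disjoint from $\Omega_d(AB)$, so it is meager in $\Omega_d(A)$. Hence $a$ is $nm$-dependent on $B$ over $A$ exactly when $\rk(a/AB)<d$. If $d>0$, the choice $B=A\cup\{a_1\}$ gives $\rk(a/B)=d-1$. Induction on $d$ now gives $\NM(a/A)=d$.

Tuples from $V^r$ can be viewed as tuples from $V$, so $(V^r,G)$ is small. A finite subset of $V^r$ has the same pointwise stabilizer as its set of coordinates, and every finite subset of $V$ is such a set of coordinates. Therefore ranks computed in $(V^r,G)$ and in $(V,G)$ agree. Since $V$ is uncountable, it contains an independent $r$-tuple, and so $\NM(V^r)=r$.
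\end{proof}

All our acting groups are groups of units.

\begin{lemma}\label{lem:units}
Let $R$ be a ring of linear operators on a Polish normed $K$-space $V$, containing the identity. Suppose $R$ has a Polish ring topology for which evaluation $R\times V\to V$ is continuous. Then the unit group $R^\times$ has a Polish group topology making $(V,R^\times)$ a Polish $G$-group.
\end{lemma}

\begin{proof}
Identify $R^\times$ with the closed set $\{(u,v)\in R^2:uv=vu=1\}$. Multiplication is $(u,v)(u',v')=(uu',v'v)$, inversion swaps the coordinates, and $(u,v)$ acts as $u$. All three are continuous, and the action is faithful.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}

Let $\mathcal L$ be the ring of linear maps $T\colon V\to V$ for which
\[
\|T\|_{\mathcal L}=\sup_{x\ne0}\frac{\|Tx\|}{\|x\|}
\]
is finite. This is a submultiplicative norm, so $\mathcal L$ is a topological ring. It is complete. Indeed, a Cauchy sequence $(T_s)$ converges pointwise to a linear map $T$, and $\|T-T_s\|_{\mathcal L}\le\limsup_t\|T_t-T_s\|_{\mathcal L}$. Evaluation is continuous, since
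\[
\|T'x'-Tx\|\le\|T'-T\|_{\mathcal L}\,\|x'\|+\|T\|_{\mathcal L}\,\|x'-x\|.
\]
We find a separable closed subring that is large enough.

The open sets $\{x:\varphi(x)\ne0\}$, with $\varphi$ a functional, cover the Lindel\"of space $V\setminus\{0\}$. Hence some countable family of functionals separates points. Let $\Phi$ be its linear span, which is again countable.

For $\varphi\in\Phi$ and $v\in V$, define $(\varphi\otimes v)(x)=\varphi(x)v$. The kernel of $\varphi$ is open, so there is $\varepsilon_\varphi>0$ such that $\varphi(x)\neq0$ implies $\|x\|\ge\varepsilon_\varphi$. It follows that
\[
\|\varphi\otimes v\|_{\mathcal L}\le\|v\|/\varepsilon_\varphi .
\]
Thus $v\mapsto\varphi\otimes v$ is a continuous linear map $V\to\mathcal L$. Put
\[
R_0=\Bigl\{\lambda\cdot1+\sum_{j=1}^l\varphi_j\otimes v_j\ :\ \lambda\in K,\ l\in\N,\ \varphi_j\in\Phi,\ v_j\in V\Bigr\}.
\]
This is a subring, because $(\varphi\otimes v)(\psi\otimes w)=\psi\otimes(\varphi(w)v)$. It is a countable union of continuous images of the spaces $V^l$, so it is separable. Its closure $R$ in $\mathcal L$ is therefore a Polish ring. Let $G=R^\times$, with the topology of Lemma~\ref{lem:units}.

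Let $a$ and $b$ be linearly independent $m$-tuples, and let $W$ be the span of all their entries. Choose a basis $w_1,\dots,w_l$ of $W$ and $u\in GL(W)$ with $ua=b$. Since $\Phi$ is a linear space that separates the points of $W$, every linear form on $W$ is the restriction of a member of $\Phi$. Choose $\varphi_j\in\Phi$ with $\varphi_j(w_i)=\delta_{ij}$.

Then $P=\sum_j\varphi_j\otimes w_j$ is a projection of $V$ onto $W$. The operators $1-P+uP$ and $1-P+u^{-1}P$ lie in $R_0$ and are mutually inverse. The first sends $a$ to $b$. So $(V,G)$ is linearly transitive, and Proposition~\ref{prop:rank} completes the proof. \qed

\section{Groups of iterated limits}\label{sec:groups}

We use the following standard facts about separable metrizable spaces \cite[Chapter~1]{En}. A \emph{partition} between two disjoint closed sets is a closed set whose complement is the union of two disjoint open sets, each containing one of the given sets.
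\begin{enumerate}
\item[(D1)] Dimension does not increase on passing to a subspace, and $\dim(Y\times\R)\le\dim Y+1$.
\item[(D2)] A space of dimension at most $n-1$ is the union of $n$ subspaces of dimension at most $0$.
\item[(D3)] If $Z\subseteq Y$ and $\dim Z\le0$, then between any two disjoint closed subsets of $Y$ there is a partition that misses $Z$.
\item[(D4)] If $S_k$ is a partition between the $k$th pair of opposite faces of $[0,1]^n$ for $k=1,\dots,n$, then $S_1\cap\dots\cap S_n\neq\emptyset$.
\end{enumerate}

\subsection{The construction}

Write $I=[0,1]$, and let $\mu$ be Lebesgue measure. For a countable $K$-vector space $W$, let $L^0(W)$ be the space of measurable functions $[0,1)\to W$ modulo null sets, with the norm
\[
\|f\|=\mu\{\omega:f(\omega)\ne0\}.
\]
This is a Polish normed $K$-space, and its topology is that of convergence in measure.

Put $E=L^0(K)$. Let $D\subseteq E$ be the countable dense subspace of step functions with rational breakpoints. The map
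\[
e\colon I\to E,\qquad e(t)=\one_{[0,t)},
\]
is an isometric embedding and sends rational numbers into $D$.

We define normed $K$-spaces $H_k$ and linear maps $L_k\colon H_k\to E$ by recursion. Let $H_0$ be $D$ with the \emph{discrete} norm, $\|x\|_0=1$ for $x\ne0$, and let $L_0$ be the inclusion. Then set
\begin{align*}
H_{k+1}&=\{x=(x_i)_{i\in\N}\in H_k^{\N}:\ (L_kx_i)_i\text{ converges in }E\},\\
\|x\|_{k+1}&=\max\Bigl\{\sup_i2^{-i}\|x_i\|_k,\ \sup_i\|L_kx_i\|\Bigr\},\\
L_{k+1}x&=\lim_iL_kx_i .
\end{align*}
All these norms are bounded by $1$, and $\|L_kx\|\le\|x\|_k$. Convergence in $H_{k+1}$ means coordinatewise convergence in $H_k$ together with uniform convergence of the sequences $(L_kx_i)_i$.

Finally, put
\[
V_n=H_n^{\N}\quad(n\in\N),\qquad V_\infty=\prod_{n\in\N}V_n .
\]
Give each of these products the norm $\sup_j2^{-j}\|v_j\|$, which induces the product topology.

\begin{lemma}\label{lem:polish}
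For every $n\le\infty$, the space $V_n$ is an uncountable Polish normed $K$-space whose functionals separate points. It is totally disconnected, and it is topologically isomorphic to $V_n^{\N}$ and to $V_n^r$ for every $r\geq 1$.
\end{lemma}

\begin{proof}
Let $c(E)$ be the space of convergent sequences in $E$ with the supremum norm. It is complete, and the eventually constant $D$-valued sequences form a countable dense subset.

Suppose $H_k$ is complete and separable. Since $L_k$ is continuous, the map $x\mapsto(x,(L_kx_i)_i)$ identifies $H_{k+1}$ isometrically with a closed subspace of $H_k^\N\times c(E)$. So $H_{k+1}$ is complete and separable. Functionals separate the points of the discrete space $H_0$, and composing with coordinate projections carries this property from $H_k$ to $H_{k+1}$. By induction, each $H_k$ is a nonzero Polish normed $K$-space whose functionals separate points.

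These properties pass to countable products, and an infinite product of nonzero spaces is uncountable. The fibres of a functional are clopen, which gives total disconnectedness. The isomorphisms come from reindexing the factors.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For each $k\in\N$, the space $V_{k+1}$ embeds topologically in $V_k\times\R$. Consequently $\dim V_n\le n$.
\end{proposition}

\begin{proof}
Write $v\in V_{k+1}$ as $(v_j)_j$, where $v_j=(v_{ji})_i\in H_{k+1}$. Let
\[
J\colon V_{k+1}\to H_k^{\N\times\N}\cong V_k,\qquad Jv=(v_{ji})_{j,i}.
\]
This is a continuous injection. Define
\[
w_{jm}(v)=\sup_{i\ge m}\|L_kv_{ji}-L_kv_{jm}\|\in[0,1],
\qquad
\kappa(v)=\sum_{j,m}2^{-j-m}w_{jm}(v).
\]
The functions $w_{jm}$ and $\kappa$ are continuous on $V_{k+1}$. For fixed $v$ and $j$ we have $w_{jm}(v)\to0$ as $m\to\infty$, because $(L_kv_{ji})_i$ converges.

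We show that $(J,\kappa)$ is an embedding. Suppose $Jv^s\to Jv$ and $\kappa(v^s)\to\kappa(v)$ as $s\to\infty$. Each $w_{jm}(v)$ is a supremum of continuous functions of $Jv$, so
\[
\liminf_s w_{jm}(v^s)\ge w_{jm}(v)\qquad\text{for all }j,m.
\]
Fix $(j,m)$ and apply Fatou's lemma to the sum of all the other terms of $\kappa$. Since $\kappa(v^s)\to\kappa(v)$, this gives $\limsup_sw_{jm}(v^s)\le w_{jm}(v)$. Hence $w_{jm}(v^s)\to w_{jm}(v)$.

For $i\ge m$ we have
\[
\|L_kv^s_{ji}-L_kv_{ji}\|\le w_{jm}(v^s)+\|L_kv^s_{jm}-L_kv_{jm}\|+w_{jm}(v).
\]
For each of the finitely many $i\le m$ we have $L_kv^s_{ji}\to L_kv_{ji}$. Therefore
\[
\limsup_s\,\sup_i\|L_kv^s_{ji}-L_kv_{ji}\|\le2w_{jm}(v).
\]
Letting $m\to\infty$, we see that $v^s_j\to v_j$ in $H_{k+1}$ for every $j$. So $v^s\to v$, as required.

The space $V_0$ is a countable product of countable discrete spaces, so $\dim V_0=0$. The bound now follows from (D1) by induction.
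\end{proof}

\subsection{A test space of dimension at least $n$}

Fix an integer $n\ge1$, and let $C$ be the Cantor set. Let $\mathcal F$ be the family of closed subsets of $C\times I^n$ that project onto $C$. It is a nonempty closed subset of the hyperspace of $C\times I^n$, so it is compact in the Hausdorff metric. Choose a continuous surjection $z\mapsto F(z)$ from $C$ onto $\mathcal F$, and put
\[
M=\{(z,u)\in C\times I^n:(z,u)\in F(z)\}.
\]
The set $M$ is compact, and every section $M_z=\{u:(z,u)\in M\}$ is nonempty. Being compact, $M_z$ has a lexicographically least element. Define
\[
X=\{(z,u):z\in C,\ u\text{ is the lexicographically least element of }M_z\}\subseteq C\times I^n .
\]
Let $\pi\colon X\to C$ and $t_1,\dots,t_n\colon X\to I$ be the coordinate maps. They are continuous, and together they generate the topology of $X$.

\begin{lemma}\label{lem:X}
$\dim X\ge n$.
\end{lemma}

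\begin{proof}
The set $X$ meets every member of $\mathcal F$, because the point of $X$ above $z$ belongs to $F(z)$.

Suppose $\dim X\le n-1$. By (D2), write $X=Z_1\cup\dots\cup Z_n$ with $\dim Z_k\le0$. By (D3), choose a partition $S_k$ in $C\times I^n$ between $\{u_k=0\}$ and $\{u_k=1\}$ that misses $Z_k$. The closed set $S=\bigcap_kS_k$ misses $X$. By (D4), it meets every cube $\{z\}\times I^n$. So $S\in\mathcal F$, a contradiction.
\end{proof}

The lexicographic choice makes each coordinate a lower semicontinuous function of the preceding ones.

\begin{lemma}\label{lem:lsc}
Let $1\le k\le n$, $x\in X$ and $\rho<t_k(x)$. There are a clopen set $U\subseteq C$ containing $\pi(x)$ and a number $\delta>0$ such that, for all $x'\in X$,
\[
\pi(x')\in U\ \text{ and }\ \sum_{j<k}|t_j(x')-t_j(x)|<\delta
\quad\Longrightarrow\quad t_k(x')>\rho .
\]
\end{lemma}

\begin{proof}
Otherwise there are $x_s\in X$ with $\pi(x_s)\to\pi(x)$, with $t_j(x_s)\to t_j(x)$ for $j<k$, and with $t_k(x_s)\le\rho$. A subsequence converges in the compact set $M$ to a point $(\pi(x),u)$. Then $u\in M_{\pi(x)}$, $u_j=t_j(x)$ for $j<k$, and $u_k\le\rho<t_k(x)$. This contradicts the lexicographic minimality of $(t_1(x),\dots,t_n(x))$.
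\end{proof}

\subsection{The lower bound}

We define classes $\cA_k$ of continuous functions $X\to I$. Let $\cA_0$ consist of the locally constant functions with rational values. Let $\cA_{k+1}$ consist of the pointwise limits of equicontinuous sequences from $\cA_k$. Here $(f_i)$ is \emph{equicontinuous} if, for each $x\in X$,
\[
\sup_i|f_i(x')-f_i(x)|\to0\qquad\text{as }x'\to x .
\]
Such limits are continuous. Constant sequences show that $\cA_k\subseteq\cA_{k+1}$.

\begin{lemma}\label{lem:classes}
For every $k\in\N$ the following hold.
\begin{enumerate}
\item[(a)] If $f_1,\dots,f_m\in\cA_k$ and $\Theta\colon I^m\to I$ is continuous and takes rational values at rational points, then $\Theta(f_1,\dots,f_m)\in\cA_k$.
\item[(b)] If a continuous function $f\colon X\to I$ is the pointwise supremum of a nonempty countable subset of $\cA_k$, then $f\in\cA_{k+1}$.
\item[(c)] For every $f\in\cA_k$ there is a continuous map $h\colon X\to H_k$ with $L_k\circ h=e\circ f$.
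\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear for $k=0$. The map $\Theta$ is uniformly continuous, so it preserves both equicontinuity and pointwise convergence. This gives the induction step.

(b) By (a), $\cA_k$ is closed under finite maxima. So there is a nondecreasing sequence $f_i\in\cA_k$ converging pointwise to $f$. We check that it is equicontinuous.

Given $x$ and $\varepsilon>0$, choose $m$ with $f(x)-f_m(x)<\varepsilon$. For $x'$ in some neighbourhood of $x$ we have $f(x')-f_m(x')<\varepsilon$ and $|f(x')-f(x)|<\varepsilon$. For such $x'$ and all $i\ge m$, it follows that $|f_i(x')-f_i(x)|<3\varepsilon$. The finitely many $i<m$ are handled by shrinking the neighbourhood.

(c) For $k=0$ take $h=e\circ f$, which is locally constant with values in $D$.

For the induction step, let $f=\lim_i f_i$ with $(f_i)$ an equicontinuous sequence in $\cA_k$. Choose continuous $h_i\colon X\to H_k$ with $L_k\circ h_i=e\circ f_i$, and put $h(x)=(h_i(x))_i$. Since $L_kh_i(x)=e(f_i(x))\to e(f(x))$, we have $h(x)\in H_{k+1}$ and $L_{k+1}h(x)=e(f(x))$. Each coordinate of $h$ is continuous. Since $e$ is an isometry, we also have
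\[
\sup_i\|L_kh_i(x')-L_kh_i(x)\|=\sup_i|f_i(x')-f_i(x)|\to0\qquad\text{as }x'\to x .
\]
Hence $h$ is continuous as a map into $H_{k+1}$.
\end{proof}

\begin{lemma}\label{lem:coords}
$t_k\in\cA_k$ for $k=1,\dots,n$.
\end{lemma}

\begin{proof}
We use induction on $k$, so assume that $t_j\in\cA_{k-1}$ for all $1\le j<k$. Consider the countably many functions
\[
g(x)=\one_U(\pi(x))\cdot\max\Bigl\{0,\ \rho-N\sum_{j<k}|t_j(x)-q_j|\Bigr\},
\]
where $U\subseteq C$ is clopen, $N\in\N$, and $\rho,q_j\in\Q\cap I$. For $k=1$ the sum is empty. Since $\one_U\circ\pi\in\cA_0$, all these functions lie in $\cA_{k-1}$ by Lemma~\ref{lem:classes}(a).

Let $\mathcal G$ be the set of those $g$ for which $g\le t_k$ on all of $X$. It contains the zero function. By Lemma~\ref{lem:classes}(b), it suffices to prove that $\sup\mathcal G=t_k$.

Fix $x\in X$ with $t_k(x)>0$, a rational $\rho\in(0,t_k(x))$, and $\eta\in(0,1)$. Take $U$ and $\delta$ from Lemma~\ref{lem:lsc}. Choose $N>2/\delta$, and then choose $q_j\in\Q\cap I$ with $\sum_{j<k}|t_j(x)-q_j|<\eta/N$. The resulting function $g$ satisfies $g(x)>\rho-\eta$.

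If $g(x')>0$, then $\pi(x')\in U$ and $\sum_{j<k}|t_j(x')-q_j|<1/N$. Hence
\[
\sum_{j<k}|t_j(x')-t_j(x)|<2/N<\delta,
\]
and so $t_k(x')>\rho\ge g(x')$. Thus $g\in\mathcal G$. Letting $\rho\to t_k(x)$ and $\eta\to0$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:lower}
The space $X$ embeds in $V_n$. Consequently $\dim V_n\ge n$.
\end{proposition}

\begin{proof}
Let $(f_j)_{j\in\N}$ list the functions $t_1,\dots,t_n$ and the functions $\one_U\circ\pi$ for $U\subseteq C$ clopen. They generate the topology of $X$, so $x\mapsto(e(f_j(x)))_j$ is an embedding of $X$ in $E^\N$.

By Lemma~\ref{lem:coords}, each $f_j$ lies in $\cA_n$. By Lemma~\ref{lem:classes}(c), there are continuous maps $h_j\colon X\to H_n$ with $L_n\circ h_j=e\circ f_j$. The map $h=(h_j)_j\colon X\to V_n$ is continuous. Its composition with the continuous map $L_n^{\N}\colon V_n\to E^\N$ is the embedding above. Hence $h$ is itself an embedding. Now apply Lemma~\ref{lem:X} and (D1).
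\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $\dim V_0=0$, and Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\dim V_n=n$ for $1\le n<\infty$. Since $V_\infty$ contains a copy of each $V_n$, it has infinite dimension.

By Lemma~\ref{lem:polish} and Theorem~\ref{thm:C}, there is a Polish group $G$ such that $(V_n,G)$ is linearly transitive. Put $H=V_n^r$. By Proposition~\ref{prop:rank}, $(H,G)$ is small and has $\NM$-rank $r$. Since $H$ is topologically isomorphic to $V_n$, it has dimension $n$, and Lemma~\ref{lem:polish} gives the remaining properties.
\end{proof}

\section{A contractible example}

We prove Theorem~\ref{thm:B} using the space $E=L^0(K)$. Bessaga and Pe\l czy\'nski \cite{BP} proved the following: if $Y$ is a complete separable metric space with at least two points, then the space of measurable maps $[0,1]\to Y$, with convergence in measure, is homeomorphic to $\ell_2$. Thus $E$, and hence each $E^r$, is homeomorphic to $\ell_2$.

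By Proposition~\ref{prop:rank}, it suffices to find $G$ such that $(E,G)$ is linearly transitive. Since $E$ is connected, it has no nonzero functionals, and Theorem~\ref{thm:C} does not apply. We use a different ring of operators.

\subsection*{The ring}

Identify $[0,1)$ with $\T=\R/\Z$, and let $\Gamma=\Q/\Z$. Let $K^{(\Gamma)}$ be the countable vector space of finitely supported functions $\Gamma\to K$. Put $R=L^0(K^{(\Gamma)})$, which is a Polish normed $K$-space. We write $a(\omega,\gamma)$ for $a(\omega)(\gamma)$. For $a,b\in R$ and $f\in E$, define
\begin{align*}
(T_af)(\omega)&=\sum_{\gamma\in\Gamma}a(\omega,\gamma)f(\omega+\gamma),\\
(ab)(\omega,\beta)&=\sum_{\gamma\in\Gamma}a(\omega,\gamma)\,b(\omega+\gamma,\beta-\gamma).
\end{align*}
The sums are finite, and $(ab)(\omega)$ has finite support. The definitions respect equality almost everywhere, because $\Gamma$ is countable and translations preserve $\mu$. Direct substitution gives $T_{ab}=T_aT_b$. The constant function with value $\one_{\{0\}}$ acts as the identity.

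The linear map $a\mapsto T_a$ is injective. Indeed, if $a\ne0$, then $a$ has a constant value $c\ne0$ on a set $Z$ of positive measure. After intersecting $Z$ with a suitable short arc, we may assume that the finitely many translates $Z+\gamma$ with $c(\gamma)\neq0$ are pairwise disjoint. Choose $\gamma_0$ with $c(\gamma_0)\ne0$. Then $T_a\one_{Z+\gamma_0}$ equals $c(\gamma_0)$ on $Z$, so $T_a\ne0$. We may therefore regard $R$ as a ring of linear operators on $E$.

Given $a\in R$ and $\varepsilon>0$, choose a finite set $S\subseteq\Gamma$ that contains the support of $a(\omega)$ for all $\omega$ outside a set of measure at most $\varepsilon$. Suppose that $\omega$ is outside this set, that $a'(\omega)=a(\omega)$, and that $b'$ agrees with $b$ on $\omega+S$. Then $(a'b')(\omega)=(ab)(\omega)$. The same reasoning applies to $T_af$. We obtain
\begin{align*}
\|a'b'-ab\|&\le\varepsilon+\|a'-a\|+|S|\,\|b'-b\|,\\
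\|T_{a'}f'-T_af\|&\le\varepsilon+\|a'-a\|+|S|\,\|f'-f\|.
\end{align*}
So multiplication and evaluation are jointly continuous. By Lemma~\ref{lem:units}, $(E,G)$ is a Polish $G$-group for $G=R^\times$.

\subsection*{Transitivity}

View an $m$-tuple from $E$ as a measurable map $u\colon\T\to K^m$. For a measurable set $P\subseteq\T$, say that $u$ \emph{spans on $P$} if the vectors $v$ with $\mu(P\cap u^{-1}(v))>0$ span $K^m$. Since $K^m$ is countable, the tuple $u$ is linearly independent exactly when it spans on $\T$.

\begin{lemma}\label{lem:shear}
If $u$ spans on $P$ and $w\colon\T\to K^m$ is a measurable map that agrees with $u$ on $P$, then $gu=w$ for some $g\in G$.
\end{lemma}

\begin{proof}
Choose a basis $v_1,\dots,v_m$ of $K^m$ such that each set $P_j=P\cap u^{-1}(v_j)$ has positive measure. The dense subgroup $\Gamma$ acts ergodically on $\T$, so $P_j+\Gamma$ has full measure. Fix an enumeration of $\Gamma$. For almost every $\omega$, let $\gamma_j(\omega)$ be the first $\gamma\in\Gamma$ with $\omega+\gamma\in P_j$.

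Write $w(\omega)-u(\omega)=\sum_jc_j(\omega)v_j$. The functions $c_j$ and $\gamma_j$ are measurable, and each $c_j$ vanishes on $P$. Define $a\in R$ by $a(\omega)=\sum_jc_j(\omega)\one_{\{\gamma_j(\omega)\}}$, so that
\[
(T_af)(\omega)=\sum_jc_j(\omega)f(\omega+\gamma_j(\omega)).
\]
For every $f$, the function $T_af$ vanishes on $P$ and depends only on the restriction of $f$ to $P$. Hence $T_a^2=0$, and $g=1+T_a$ is a unit of $R$ with inverse $1-T_a$. Finally, $u(\omega+\gamma_j(\omega))=v_j$, so $T_au=w-u$ and $gu=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $u$ and $u'$ be linearly independent $m$-tuples. Split each of the countably many level sets of $(u,u')\colon\T\to K^{2m}$ into two parts of equal measure. Let $P$ be the union of the first parts and $Q$ the union of the second parts. Then both $u$ and $u'$ span on $P$ and on $Q$.

Let $w$ equal $u$ on $P$ and $u'$ on $Q$. Lemma~\ref{lem:shear}, applied to $u$ with $P$ and to $u'$ with $Q$, shows that $w$ lies in the orbit of $u$ and in the orbit of $u'$. So $(E,G)$ is linearly transitive. By Proposition~\ref{prop:rank}, $(E^r,G)$ has the required properties.
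\end{proof}

Finally, we show that local connectedness forces infinite dimension.

\begin{proposition}\label{prop:lc}
If $(H,G)$ is a small Polish $G$-group and $H$ is locally connected and not discrete, then $\dim H=\infty$.
\end{proposition}

\begin{proof}
A locally connected Polish space is locally arcwise connected, by the Mazurkiewicz--Moore--Menger theorem. Gleason and Palais \cite{GP} proved that a locally arcwise connected group whose compact metrizable subspaces have bounded dimension is a Lie group. So if $\dim H<\infty$, then $H$ is a non-discrete Lie group, and there is a continuous homomorphism $\theta\colon\R\to H$ with uncountable image.

An element of $G$ that fixes $\theta(1)$ and $\theta(\sqrt2)$ fixes $\theta[\Z+\sqrt2\,\Z]$ pointwise. By continuity it fixes $\theta[\R]$ pointwise. Hence the triples $(\theta(1),\theta(\sqrt2),x)$, for $x\in\theta[\R]$, lie in pairwise distinct orbits. This contradicts smallness.
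\end{proof}

We leave open whether a nontrivial finite-dimensional small Polish $G$-group can be connected.

\begin{thebibliography}{99}

\bibitem{AD} M. Abry and J. J. Dijkstra, \emph{On topological Kadec norms}, Math. Ann. 332 (2005), 759--765.

\bibitem{BP} C. Bessaga and A. Pe\l czy\'nski, \emph{On spaces of measurable functions}, Studia Math. 44 (1972), 597--615.

\bibitem{Do} J. Dobrowolski, \emph{New examples of small Polish structures}, J. Symbolic Logic 78 (2013), 969--976; arXiv:1206.5373.

\bibitem{En} R. Engelking, \emph{Dimension Theory}, North-Holland and PWN, 1978.

\bibitem{FM} J. Feldman and C. C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. II}, Trans. Amer. Math. Soc. 234 (1977), 325--359.

\bibitem{GP} A. M. Gleason and R. S. Palais, \emph{On a class of transformation groups}, Amer. J. Math. 79 (1957), 631--648.

\bibitem{Kr} K. Krupi\'nski, \emph{Some model theory of Polish structures}, Trans. Amer. Math. Soc. 362 (2010), 3499--3533.

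\bibitem{KW} K. Krupi\'nski and F. O. Wagner, \emph{Small, $nm$-stable compact $G$-groups}, Israel J. Math. 194 (2013), 907--933; arXiv:1006.5139.

\bibitem{vM} J. van Mill, \emph{$n$-dimensional totally disconnected topological groups}, Math. Ann. 273 (1986), 675--679.

\bibitem{RSW} L. R. Rubin, R. M. Schori and J. J. Walsh, \emph{New dimension-theory techniques for constructing infinite-dimensional examples}, General Topology Appl. 10 (1979), 93--102.

\end{thebibliography}

\end{document}
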